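\documentclass[11pt]{amsart}

\newcommand{\BF}{{\mathbf F}}
\newcommand{\BZ}{{\mathbf Z}}
\newcommand{\mx}{{\mathfrak m}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{acks}{Acknowledgments}
\newtheorem*{conventions}{Conventions}

\begin{document}

\title[The criterion for higher-order Carmichael numbers]
{A short proof of the criterion for higher-order Carmichael numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howe extended Korselt's criterion to the Carmichael numbers of order~$m$.
We give a simpler proof of his theorem, which uses neither the
decomposition of a finite ring into local rings nor Hensel's lemma.
It rests on the observation that, modulo a prime divisor $p$ of~$n$,
the expression $(x+y)^n-x^n-y^n$ is a $p$th power.
\end{abstract}

\maketitle

\section{Introduction}
\label{S-intro}

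The Carmichael numbers are the composite integers $n>1$ that divide
$a^n-a$ for all integers~$a$. Korselt~\cite{korselt} showed that they
are exactly the squarefree composite $n$ such that $p-1$ divides $n-1$
for each prime factor $p$ of~$n$. Howe~\cite{howe} placed these numbers
at the bottom of a hierarchy. He calls a composite $n>1$ a
{\it Carmichael number of order $m$\/} if the $n$th-power map is a ring
endomorphism of $R$ whenever $R$ is a $\BZ/n\BZ$-algebra spanned, as a
module, by $m$ elements. The case $m=1$ gives the classical notion, and
the main theorem of~\cite{howe} extends Korselt's result to every order:

\begin{theorem}[Howe]
\label{criterion}
For an integer $m\ge 1$ and a composite integer $n>1$, these three
conditions are equivalent\textup{:}
\begin{enumerate}
\item[(a)] $n$ is a Carmichael number of order $m$\textup{;}
\item[(b)] the $n$th-power map is an endomorphism of each finite \'etale
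$\BZ/n\BZ$-algebra spanned by $m$ elements\textup{;}
\item[(c)] $n$ is squarefree, and whenever $p$ is a prime factor of $n$
and $1\le r\le m$, we have $n\equiv p^i \bmod (p^r-1)$ for some
$i\ge 0$.
\end{enumerate}
\end{theorem}

(Only two kinds of finite \'etale $\BZ/n\BZ$-algebras will be needed.
One is $\BZ/n\BZ$ itself. The other, for squarefree $n$, is a finite
field whose characteristic $p$ divides~$n$; such a field is \'etale
because it is a finite separable extension of the direct factor $\BF_p$
of $\BZ/n\BZ$. The general definition can be found in Section~1
of~\cite{howe}.)

The substance of the theorem is that (c) implies (a), because (c) says
only what happens in fields, while (a) also concerns rings with
nilpotents. The only earlier proof that we know of is Howe's. He splits
the algebra into local rings, bounds the order of nilpotence of each
maximal ideal, and lifts each residue field to a subring by Hensel's
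lemma. He then writes every element as a sum $a+z$, with $a$ in the
lifted field and $z$ nilpotent, and computes $(a+z)^n$ from congruences
for the binomial coefficients~$\binom{n}{r}$.

We replace these steps with one identity: in characteristic $p$, if
$n=pk$ then
\begin{equation}
\label{root}
(x+y)^n-x^n-y^n=\bigl((x+y)^k-x^k-y^k\bigr)^p.
\end{equation}
Condition (c) makes the element in the outer parentheses nilpotent, and
it makes $p$ so large that the $p$th power of this element vanishes.
Thus we need no description of the algebra, and we never have to compute
its $n$th-power map. The full proof is in Section~\ref{S-proof}.
Section~\ref{S-example}, on which the proof does not depend, shows that
a lower bound on $p$ cannot be avoided.

Rings on which a power map is additive were studied for their own sake
by Dobbs, Kiltinen, and Orndorff~\cite{dko}, who characterized the
reduced ones and reduced the general problem to prime characteristic.
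Our Lemma~\ref{residue} is an elementary statement of the same kind,
and the use of the Frobenius map to kill nilpotents is a familiar device
(see for instance Section~3 of~\cite{burnette}). The contribution of
this note is the resulting short route to Theorem~\ref{criterion}.

\begin{acks}
Two brief arguments below come from~\cite{howe} and are given again in
full: the deduction of (c) from (b), and the proof that the prime factors
of $n$ exceed~$m$, which Howe attributes to Lenstra. The linear
dependence argument in Lemma~\ref{residue} is the textbook proof that an
algebraic element of the Jacobson radical is nilpotent
(see Section~4 of~\cite{lam}).
\end{acks}

\begin{conventions}
All rings are commutative, as is tacitly the case in~\cite{howe}, and all
rings and homomorphisms are unital. In particular, a power map is an
endomorphism as soon as it is additive.
\end{conventions}

\section{Proof of the Theorem}
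\label{S-proof}

Condition (b) is a special case of condition (a).

Assume (b), and let $p$ be a prime factor of~$n$. An endomorphism of
$\BZ/n\BZ$ fixes $1$ and hence every element, so $n$ divides $p^n-p$.
Since $p^2$ does not divide $p^n-p$, it does not divide~$n$. Therefore
$n$ is squarefree, and (b) applies to the field $\BF_{p^r}$ for
$1\le r\le m$. The endomorphisms of this field are the powers of the
Frobenius map, so a generator $g$ of its multiplicative group satisfies
$g^n=g^{p^i}$ for some $i\ge0$. As $g$ has order $p^r-1$, we obtain~(c).

To pass from (c) to (a) we use the following lemma.

\begin{lemma}
\label{residue}
Let $p$ be a prime factor of $n$, and let $A$ be an $\BF_p$-algebra of
dimension at most~$p$. If the $n$th-power map is additive on $A/\mx$ for
every maximal ideal $\mx$ of $A$, then it is additive on~$A$.
\end{lemma}

\begin{proof}
Write $n=pk$, take $x,y\in A$, and put $d=(x+y)^k-x^k-y^k$. Applying the
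Frobenius endomorphism of $A$ to $d$ gives~\eqref{root}, so our task is
to show that $d^p=0$. By hypothesis every maximal ideal contains $d^p$,
and hence contains~$d$.

The $p+1$ elements $1,d,\ldots,d^p$ satisfy a nontrivial linear relation
over~$\BF_p$. After division by its first nonzero coefficient, the
relation reads $d^j(1+du)=0$ with $0\le j\le p$ and $u\in A$. The element
$1+du$ lies in no maximal ideal, so it is a unit. Hence $d^j=0$, and
so $d^p=0$.
\end{proof}

Now assume (c), and let $p$ be a prime factor of~$n$. We claim that
$p>m$. Being squarefree and composite, $n$ has a prime factor $q\ne p$.
If $p\le m$, then (c) gives $n\equiv q^i\bmod (q^{p-1}-1)$ for some~$i$.
By Fermat's little theorem the same congruence holds modulo~$p$, which
is absurd because $p$ divides $n$ but not~$q^i$.

Let $R$ be a $\BZ/n\BZ$-algebra spanned by $m$ elements. Then $R/pR$ has
dimension at most $m<p$ over~$\BF_p$. Each of its residue fields has
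$p^r$ elements for some $r$ with $1\le r\le m$, so by (c) the $n$th-power
map of that field equals $x\mapsto x^{p^i}$ for some $i$, and is
additive. By Lemma~\ref{residue}, the $n$th-power map is additive
on~$R/pR$. Finally, since $n$ is squarefree and $nR=0$, the Chinese
remainder theorem gives $R\cong\prod_{p\mid n}R/pR$. So the $n$th-power
map is additive on~$R$, and (a) holds. \qed

\section{An example}
\label{S-example}

The bound on the dimension in Lemma~\ref{residue} is best possible.
Let $n=pk$ be squarefree and composite, with $p$ prime, and let
$A=\BF_p[t]/(t^{p+1})$, an algebra of dimension $p+1$. Since $k>1$ and
$p\nmid k$, in $A$ we have
$$(1+t)^n-1-t^n=(1+t^p)^k-1-t^{pk}=kt^p\ne0.$$
Yet if $n$ is a classical Carmichael number, such as $561$, then the
$n$th-power map is the identity on $\BF_p$, the only residue field
of~$A$.

The same algebra shows that, for squarefree composite $n$, condition (a)
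fails whenever $n$ has a prime factor $p<m$. Thus the inequality
$p\ge m$, which is all that we needed in order to apply
Lemma~\ref{residue}, is implicit in any proof that (c) implies~(a).

\end{document}
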